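\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbX}{\mathbb{X}}

\title{A Short Proof of the Minimax Rate of Post-Processed Posteriors for Banded Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Lee, Lee and Lee that banding the draws from an inverse-Wishart posterior is minimax for $k$-banded covariance matrices up to a factor $(\log k)^2$. We give a short, self-contained proof that also removes this factor. The only fact used about the posterior is one integration by parts in the precision matrix. The matching lower bound comes from a single family of rank-one perturbations. We also show that the original statement needs a stronger condition on the prior degrees of freedom, and we prove it under a condition that is necessary as well as sufficient.
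\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of the minimax property of the post-processed posterior for banded covariance matrices. The procedure is due to \citet{LLL}. It draws a $p\times p$ matrix from the inverse-Wishart posterior, erases the entries at distance more than $k$ from the diagonal, and shifts the diagonal if positive definiteness requires it. Their main theorem bounds the squared spectral-norm risk by a multiple of $(\log k)^2(k+\log p)/n$, and it comes with a lower bound of order $(k+\log p)/n$.

On the Bayesian side, \citet{LL} had earlier found the minimax rate for unconstrained covariances. \citet{LLL2} later studied posteriors post-processed by tapering, for a regression functional of the covariance. Banding is the more delicate of the two operations, because it can increase the spectral norm by a factor of order $\log k$ \citep{Bhatia}. An argument that first bounds the blocks of the posterior error, and then bands them, loses this factor.

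On the frequentist side, \citet{CZZ} obtained optimal rates for bandable covariances by tapering, and \citet{BBX} gave a spectral-norm lower bound for nearly banded matrices. The work closest to ours in method is \citet{XB}, where the banded sample covariance is shown to be rate optimal. They reduce to blocks of size $k$, discretize the sphere, and move the band operation from the random matrix to the test vectors. We borrow this reduction. It leaves linear functionals of the error to be bounded. For a sample covariance these are sums of independent variables, a structure that an inverse-Wishart draw does not offer.

Our observation is that, up to a constant factor, a centered linear functional of the draw is a directional derivative of the log posterior density of the precision matrix. Its moments can therefore be bounded by integration by parts. The identity used is a case of the Stein--Haff identity \citep{Haff}, and the passage from such identities to moments through H\"older's inequality is familiar from Stein's method \citep{Chatterjee}.

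The whole upper bound then becomes a computation with one moment, of order about $k+\log p$. It needs no estimate for the norm of the band operation, no theorem on extreme eigenvalues of Wishart matrices, and no distribution theory for inverse-Wishart submatrices. There are no exceptional events to control. For the lower bound, one testing problem gives both $k/n$ and $(\log p)/n$, so the customary separate applications of Assouad's lemma and Le Cam's method are not needed.

One correction is required. The original statement allows the prior degrees of freedom to be as large as $2p+n/4$, and at that size the procedure is inconsistent. We prove the stated bound, under the original hypotheses, in every case in which it is true. Theorem numbers and hypotheses attributed to \citet{LLL} are those of the arXiv version. Their proofs are in a separate supplement, which we have not seen. Their fixed-dimensional result on credible regions is a separate matter and is not treated here.

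Section~\ref{sec:ppp} recalls the procedure. Section~\ref{sec:prop} states the results and relates them to the original theorems, and Section~\ref{sec:conc} concludes. All proofs are given in full in the supplementary material at the end of the paper.

\section{Post-Processed Posterior}\label{sec:ppp}

The data $\bbX_n=(X_1,\dots,X_n)$ consist of independent $N_p(0,\Sigma_0)$ vectors, and $S_n=n^{-1}\sum_iX_iX_i^T$. We write $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $x_+=\max(x,0)$. For an integer $k\ge1$ and a matrix $T=(t_{ij})$, let $B_k(T)=(t_{ij}1\{|i-j|\le k\})$. Given $0<M_1\le M_0<\infty$, the parameter space is
\[
\calB_{p,k}=\{\Sigma=\Sigma^T:\ B_k(\Sigma)=\Sigma,\ M_1\le\lambda_{\min}(\Sigma)\le\lambda_{\max}(\Sigma)\le M_0\}.
\]
For a positive definite $A$ and $\nu>2p$, the distribution $IW_p(A,\nu)$ has density proportional to $(\det\Sigma)^{-\nu/2}\exp\{-\tr(A\Sigma^{-1})/2\}$ on the positive definite matrices. Starting from the prior $\pi^i=IW_p(A_n,\nu_n)$ and a number $\epsilon_n>0$, the procedure runs as follows.
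\begin{description}
\item[Step 1.] (Sampling) Draw $\Sigma$ from the posterior $IW_p(A_n+nS_n,\nu_n+n)$.
\item[Step 2.] (Post-processing) Report
\[
B_k^{(\epsilon_n)}(\Sigma)=B_k(\Sigma)+\big[\epsilon_n-\lambda_{\min}\{B_k(\Sigma)\}\big]_+I_p.
\]
\end{description}
Throughout, we abbreviate
\[
\delta_n=\nu_n-2p>0,\qquad m=n+\delta_n-2,\qquad \Lambda=A_n+nS_n.
\]

\section{Properties of Post-Processed Posterior}\label{sec:prop}

\subsection{Minimax Convergence Rates}

We work in the decision-theoretic setting of \citet{LL} and \citet{LLL}. A procedure is a pair $(\pi,f)$, where $\pi$ is a prior on the positive definite matrices and $f$ is a measurable post-processing function. Its maximal posterior risk under the squared spectral norm is
\[
\calR(\pi,f)=\sup_{\Sigma_0\in\calB_{p,k}}E_{\Sigma_0}\big\{E^{\pi}\big(\|f(\Sigma)-\Sigma_0\|^2\mid\bbX_n\big)\big\}.
\]
Let $\calR_n=\calR(\pi^i,B_k^{(\epsilon_n)})$ denote this risk for the procedure of Section~\ref{sec:ppp}.

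\begin{theorem}\label{thm:upper}
If $A_n\in\calB_{p,k}$, $n\ge8$ and $k+\log p\le Kn$, then
\[
\calR_n\le CM_0^2\Big(\frac{k+\log p}{n}+\frac{\delta_n^2}{n^2}\Big)+2(\epsilon_n-M_1)_+^2,
\]
where $C$ depends only on $K$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $M_1<M_0$, $k\le p$ and $k+\log p\le Kn$, then
\[
\inf_{(\pi,f)}\calR(\pi,f)\ge c\,\frac{k+\log p}{n},
\]
where $c>0$ depends only on $M_0$, $M_1$ and $K$.
\end{theorem}

Thus the procedure attains the exact minimax rate $(k+\log p)/n$ when $\epsilon_n\le M_1$ and $\delta_n^2=O\{n(k+\log p)\}$. This includes the choice $\nu_n=2p+3$ in the simulations of \citet{LLL}.

Theorem~\ref{thm:lower} gives their Theorem 3.2, whose hypothesis $n/2\ge[\min\{(M_0-M_1)^2,1\}\log p]\vee k$ provides a $K$ depending only on $M_0$ and $M_1$. The conditions $M_1<M_0$ and $k\le p$ are implicit there: the class is a single point when $M_1=M_0$, and it stops growing once $k$ reaches $p-1$.

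\subsection{Prior Degrees of Freedom}

Theorem 3.1 of \citet{LLL} asserts that $\calR_n=O(\rho_n)$, with $\rho_n=(\log k)^2(k+\log p)/n$, under the hypotheses
\begin{equation}\label{eq:orig}
A_n\in\calB_{p,k},\qquad
\frac n4\ge(M_0^{1/2}M_1^{-1}\log p)\vee k\vee\|A_n\|\vee\delta_n,\qquad
\epsilon_n^2=O(\rho_n).
\end{equation}
Here $k\ge2$ must be understood, since $\rho_n=0$ for $k=1$. The next result shows that the term $\delta_n^2/n^2$ in Theorem~\ref{thm:upper} cannot be left out.

\begin{proposition}\label{prop:bias}
If $A_n\in\calB_{p,k}$, $n\ge8$ and $\epsilon_n\le M_0/2$, then $\calR_n\ge M_0^2(\delta_n-3)_+^2/(4m^2)$.
\end{proposition}

For example, take $p=3$, $k=2$, $A_n=M_0I_3$, $\delta_n=n/4$ and $\epsilon_n=1/n$. Then \eqref{eq:orig} holds for large $n$ and $\rho_n\to0$, whereas $\liminf_n\calR_n\ge M_0^2/100$. The exact range of validity of the original theorem is as follows.

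\begin{corollary}\label{cor:orig}
Fix $M_0$ and $M_1$, and suppose that $k\ge2$ and \eqref{eq:orig} holds. Then $\calR_n=O(\rho_n)$ if and only if $\delta_n^2/n^2=O(\rho_n)$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

One integration by parts gives enough control of the inverse-Wishart posterior to show that banding it is minimax optimal, with no logarithmic loss. The proof separates the error into three parts. The fluctuation is always of the minimax order, the bias is governed by $\nu_n-2p$, and the diagonal shift at most doubles the error when $\epsilon_n\le M_1$.

\appendix
\section{Supplementary Material: Proofs}

The symbol $E$ denotes expectation over both the data and the posterior draw, and $|Y|_q=(E|Y|^q)^{1/q}$. For symmetric matrices, $\langle H,T\rangle=\tr(HT)$. A \emph{window} is one of the $p$ sets $\{j,\dots,\min(j+2k-1,p)\}$, $1\le j\le p$. We write $T_J$ for the principal submatrix of $T$ on a window $J$, and put
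\[
\mu(T)=\max_J\|T_J\|,\qquad r=k+\log p.
\]

\subsection{Three Lemmas}

The first lemma contains all that we need about the posterior.

\begin{lemma}\label{lem:post}
Let $q$ be an even integer with $2\le q<m/2$. Let $H$ be symmetric, with $\|H\|_F\le1$, and supported on $J\times J$ for a window $J$. Let $u\in\mathbb R^p$. Then
\[
|\langle H,m\Sigma-\Lambda\rangle|_q\le\sqrt{2mq}\;|\mu(\Sigma)|_q,
\qquad
|u^T\Sigma u|_q\le\frac{|u^T\Lambda u|_q}{m-2q+2}.
\]
\end{lemma}

\begin{proof}
It suffices to prove both bounds for $E'=E(\,\cdot\mid\bbX_n)$, since we can then take $q$th powers and average over the data. Matrix inversion has Jacobian $(\det\Omega)^{-p-1}$, so the posterior density of $\Omega=\Sigma^{-1}$ on the positive definite cone is
\[
w(\Omega)\propto(\det\Omega)^{m/2}e^{-\langle\Lambda,\Omega\rangle/2}.
\]
For any symmetric $H$, let $\partial_H$ be the derivative with respect to $\Omega$ in the direction $H$, and put $Y=\langle H,m\Sigma-\Lambda\rangle$. Then $\partial_Hw=Yw/2$ and $\partial_H\Sigma=-\Sigma H\Sigma$.

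Let $g$ be a polynomial of degree at most $q-1$ in the entries of $\Sigma$. By Cramer's rule, $gw$ is a polynomial in $\Omega$ times $(\det\Omega)^{m/2-q+1}e^{-\langle\Lambda,\Omega\rangle/2}$. The power of the determinant exceeds one, so $gw$, extended by zero outside the cone, is continuously differentiable. It decays exponentially together with its gradient, because $\Lambda$ is positive definite. Hence $\int\partial_H(gw)=0$, that is,
\begin{equation}\label{eq:ibp}
E'(Yg)=-2E'(\partial_Hg).
\end{equation}
Cramer's rule also shows that the $q$th posterior moments of $\Sigma$ are finite.

For $H$ as in the statement, $\tr(H\Sigma H\Sigma)\le\|H_J\Sigma_J\|_F^2\le\mu(\Sigma)^2$. Taking $g=Y^{q-1}$ and applying H\"older's inequality gives
\[
E'Y^q=2m(q-1)E'\{Y^{q-2}\tr(H\Sigma H\Sigma)\}
\le2mq\,(E'Y^q)^{1-2/q}\{E'\mu(\Sigma)^q\}^{2/q},
\]
which yields the first bound. For the second, take $H=uu^T$ and $g=Z^{q-1}$, where $Z=u^T\Sigma u$. Now $Y=mZ-u^T\Lambda u$ and $\partial_HZ=-Z^2$, so \eqref{eq:ibp} gives
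\[
(m-2q+2)E'Z^q=(u^T\Lambda u)\,E'Z^{q-1}\le(u^T\Lambda u)(E'Z^q)^{1-1/q}.\qedhere
\]
\end{proof}

The other two lemmas are standard; compare \citet{LM}, \citet{Vershynin} and \citet{XB}. We include their proofs.

\begin{lemma}\label{lem:data}
If $H$ is symmetric, $\|H\|_F\le1$ and $2\le q\le n/4$, then
\[
|\langle H,nS_n-n\Sigma_0\rangle|_q\le2M_0\sqrt{nq}.
\]
\end{lemma}

\begin{proof}
The eigenvalues $h_j$ of $\Sigma_0^{1/2}H\Sigma_0^{1/2}/M_0$ satisfy $\sum_jh_j^2\le1$. The variable $V=\langle H,nS_n-n\Sigma_0\rangle/M_0$ is distributed as $\sum_{i\le n}\sum_jh_j(\xi_{ij}^2-1)$, with independent standard normal $\xi_{ij}$. For $|s|\le1/4$,
\[
\log Ee^{s(\xi_{ij}^2-1)}=-s-\tfrac12\log(1-2s)\le2s^2.
\]
With $t=\frac12\sqrt{q/n}\le\frac14$, this gives $Ee^{t|V|}\le2e^{2nt^2}=2e^{q/2}$. Since $x^q\le\{q/(et)\}^qe^{tx}$ for $x\ge0$, we get $|V|_q\le2^{1/q}e^{-1/2}q/t\le2\sqrt{nq}$.
\end{proof}

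\begin{lemma}\label{lem:net}
There is a set $\calN$ of at most $p\,9^{2k}\le e^{5r}$ unit vectors, each supported on a window, such that every symmetric $T$ satisfies $\mu(T)\le2\max_{u\in\calN}|u^TTu|$. If moreover $B_k(T)=T$, then $\|T\|\le3\mu(T)$.
\end{lemma}

\begin{proof}
For each window $J$, take a maximal set of unit vectors supported on $J$ with mutual distances greater than $1/4$. Comparing the volumes of balls of radii $1/8$ and $9/8$ shows that it has at most $9^{2k}$ elements. Let $\calN$ be the union of these sets. Choose a unit vector $x$ supported on $J$ with $|x^TTx|=\|T_J\|$. Some $u\in\calN$ supported on $J$ is within $1/4$ of $x$, and then $|x^TTx-u^TTu|=|(x-u)^TT(x+u)|\le\|T_J\|/2$. This proves the first claim.

For the second, cut the indices into consecutive groups of size $k$, the last possibly shorter. Then $T$ is block tridiagonal. The norm of each of its three block diagonals is the largest norm of a block on it, and each such block is a submatrix of some $T_J$.
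\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $\Sigma_0\in\calB_{p,k}$, and let $q$ be the largest even integer not exceeding $\min(2r,n/4)$. Since $r\ge1$ and $n\ge8$, we have $q\ge2$, $m>3n/4>2q$ and $m-2q+2>n/2$. Also $q\ge\min(r,n/8)\ge r/\max(1,8K)$. Bounding a maximum of $q$th powers by their sum, we obtain for any random variables $Y_u$
\begin{equation}\label{eq:max}
\Big|\max_{u\in\calN}|Y_u|\Big|_q\le L\max_{u\in\calN}|Y_u|_q,\qquad L=e^{5\max(1,8K)}.
\end{equation}

\emph{Size of the draw.} For a unit vector $u$, Lemma~\ref{lem:data} with $H=uu^T$ gives
\[
|u^T\Lambda u|_q\le M_0+nM_0+2M_0\sqrt{nq}\le3nM_0.
\]
Hence $|u^T\Sigma u|_q\le6M_0$ by Lemma~\ref{lem:post}, and $|\mu(\Sigma)|_q\le12LM_0$ by Lemma~\ref{lem:net} and \eqref{eq:max}.

\emph{Fluctuation.} Put
\[
D=\Sigma-\frac{A_n+n\Sigma_0}{m}=\frac{(m\Sigma-\Lambda)+(nS_n-n\Sigma_0)}{m}.
\]
For $u\in\calN$ we have $u^TB_k(D)u=\langle H,D\rangle$ with $H=B_k(uu^T)$. This $H$ is supported on a window, and $\|H\|_F\le\|uu^T\|_F=1$. Lemmas~\ref{lem:post} and~\ref{lem:data} therefore give
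\[
|u^TB_k(D)u|_q\le\frac{12LM_0\sqrt{2mq}+2M_0\sqrt{nq}}{m}\le23LM_0\sqrt{q/n}.
\]
Using Lemma~\ref{lem:net} and \eqref{eq:max} again, together with $2\le q\le2r$, we get
\begin{equation}\label{eq:fluct}
\{E\|B_k(D)\|^2\}^{1/2}\le138L^2M_0\sqrt{2r/n}.
\end{equation}

\emph{Bias and shift.} Since $A_n$ and $\Sigma_0$ are banded,
\[
\|B_k(\Sigma)-\Sigma_0\|=\Big\|B_k(D)+\frac{A_n+(2-\delta_n)\Sigma_0}{m}\Big\|
\le\|B_k(D)\|+\frac{2M_0(\delta_n+3)}{n}.
\]
Since $\lambda_{\min}\{B_k(\Sigma)\}\ge M_1-\|B_k(\Sigma)-\Sigma_0\|$,
\[
\|B_k^{(\epsilon_n)}(\Sigma)-\Sigma_0\|\le2\|B_k(\Sigma)-\Sigma_0\|+(\epsilon_n-M_1)_+.
\]
Square, take expectations, and use \eqref{eq:fluct} and $n^{-2}\le r/n$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use rank-one alternatives, as is usual for spiked covariances \citep{CMW}, and a chi-squared form of Fano's method \citep[compare][]{Guntuboyina}.

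Call a set of unit vectors admissible if each is supported within $k$ consecutive coordinates and $(u^Tv)^2\le1/2$ for distinct members $u,v$. By compactness, admissible sets have bounded size. Extend the standard basis $e_1,\dots,e_p$ to a maximal one, adjoin the zero vector, and call the result $\calU$. Its size $N$ is at least $p+1$.

Let $y$ be a unit vector in the span of $e_1,\dots,e_k$. By maximality, some $u\in\calU$ has $|u^Ty|\ge2^{-1/2}$. For the appropriate sign and all $0\le s\le1$,
\[
\|sy\pm2^{-1/2}u\|^2\le s^2-s+\tfrac12\le\tfrac12.
\]
Thus $2N$ balls of radius $2^{-1/2}$ cover the unit ball of this span. Comparing $k$-dimensional volumes gives $N^2\ge2N\ge2^{k/2}$, and so $r\le7\log N$.

Define $t>0$ and the alternatives by
\[
t^2=\min\Big\{\frac{r}{14n},\ \frac{(1-M_1/M_0)^2}{2}\Big\},\qquad
\Gamma_u=M_0(I_p-tuu^T)\in\calB_{p,k}\quad(u\in\calU).
\]
If $u\ne v$ and, say, $u\ne0$, then $\|\Gamma_u-\Gamma_v\|\ge|u^T(\Gamma_u-\Gamma_v)u|\ge M_0t/2$. Let $E_u$ denote expectation for data with covariance $\Gamma_u$, and let $\ell_u$ be the likelihood ratio of $\Gamma_u$ to $\Gamma_0=M_0I_p$. For $u\ne0$ the two laws differ only in the direction $u$, and a one-dimensional Gaussian integral gives $E_0\ell_u^2=(1-t^2)^{-n/2}$. As $t^2\le1/2$, it follows that $E_0\ell_u^2\le e^{nt^2}\le N^{1/2}$ for every $u\in\calU$.

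Given $(\pi,f)$, let $\phi_u$ be the posterior probability that $\|f(\Sigma)-\Gamma_u\|<M_0t/4$. These events are disjoint, so $\sum_u\phi_u^2\le\sum_u\phi_u\le1$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\sum_uE_u\phi_u=E_0\sum_u\ell_u\phi_u\le\Big(\sum_uE_0\ell_u^2\Big)^{1/2}\le N^{3/4}.
\]
Some $u$ therefore has $E_u\phi_u\le N^{-1/4}\le2^{-1/4}$, whence $\calR(\pi,f)\ge(1-2^{-1/4})M_0^2t^2/16$. Finally, $r\le Kn$ gives $t^2\ge\min\{1/14,(1-M_1/M_0)^2/(2K)\}\,r/n$. \qed

\subsection{Proofs of Proposition~\ref{prop:bias} and Corollary~\ref{cor:orig}}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Take $\Sigma_0=M_0I_p$, and let $\sigma_{11}>0$ be the first diagonal entry of $\Sigma$. The smallest eigenvalue of $B_k^{(\epsilon_n)}(\Sigma)$ is $\max[\epsilon_n,\lambda_{\min}\{B_k(\Sigma)\}]$, which is at most $\max(M_0/2,\sigma_{11})$. Hence
\[
\|B_k^{(\epsilon_n)}(\Sigma)-\Sigma_0\|\ge\{\min(M_0/2,\,M_0-\sigma_{11})\}_+\ge(M_0-\sigma_{11})/2.
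\]
Identity \eqref{eq:ibp} with $g=1$ shows that the posterior mean of $\Sigma$ is $\Lambda/m$, so $E\sigma_{11}\le(n+1)M_0/m$. The expected error is thus at least $M_0(\delta_n-3)_+/(2m)$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orig}]
The hypotheses give $n\ge8$, $m\le5n/4$ and $n^{-2}\le r/n\le\rho_n/(\log2)^2$. They also give $r\le Kn$ with $K=(1+M_1M_0^{-1/2})/4$. Sufficiency now follows from Theorem~\ref{thm:upper}.

Conversely, suppose $\calR_n=O(\rho_n)$. For those $n$ with $\epsilon_n\le M_0/2$, Proposition~\ref{prop:bias} gives $\delta_n^2/n^2=O(\calR_n+n^{-2})=O(\rho_n)$. For the remaining $n$, we have $\delta_n^2/n^2\le1/16\le\epsilon_n^2/M_0^2=O(\rho_n)$.
\end{proof}

\end{document}
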